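\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}

\title{The Minimal Representations of the Relativistic\\ Conical Function: a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relativistic conical function $\cR(a_+,a_-,b;x,y)$ is defined by a Barnes type integral of eight hyperbolic gamma functions. Ruijsenaars found five representations in which only four occur. He identified them with $\cR$ through a uniqueness theorem for joint eigenfunctions of analytic difference operators. We obtain all five, on the same parameter domain, by transforming the defining integral. The $x$-dependent part of its integrand is a Fourier transform, and after one interchange of integrations the Barnes integral can be evaluated. The whole argument rests on a single Fourier transform formula, of which we include a short proof.
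\end{abstract}

\tableofcontents

\section{Introduction}

This note is concerned with the main result of Ruijsenaars' paper \cite{con}. There he studies the specialization
\begin{gather}\label{spec}
\cR(a_+,a_-,b;x,y)\equiv R(a_+,a_-,(b,0,0,0);x,y/2)
\end{gather}
of his relativistic hypergeometric function $R$ \cite{I}. The latter is a contour integral built from the hyperbolic gamma function $G(a_+,a_-;z)$. We fix $a_+,a_->0$, omit them from the notation, and put
\begin{gather}
a\equiv (a_++a_-)/2,\qquad \alpha\equiv 2\pi/a_+a_-,\qquad d\mu(z)\equiv dz/\sqrt{a_+a_-}.
\end{gather}
A double sign in the argument of $G$ indicates a product: $G(u\pm v)\equiv G(u+v)G(u-v)$.

The key formula of \cite{con}, equation (1.3) there, reads
\begin{gather}\label{key}
\cR(b;x,y)=\frac{G(2ib-ia)}{G(ib-ia)^2}\int_\R d\mu(z)\,
\frac{G(z\pm(x-y)/2-ib/2)}{G(z\pm(x+y)/2+ib/2)}.
\end{gather}
It has four companions containing a plane wave. To state all five `minimal' representations at once, we introduce
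\begin{gather}
K(b;x_1,x_2;z)\equiv\frac{G(z\pm(x_1-x_2)/2-ib/2)}{G(z\pm(x_1+x_2)/2+ib/2)},\label{K}\\
H(b;x_1,x_2,x_3)\equiv\int_\R d\mu(z)\,K(b;x_1,x_2;z)\,e^{i\alpha zx_3},\label{H}\\
W(b;x)\equiv G(x+ia-ib)G(-x+ia-ib).\label{W}
\end{gather}

\begin{theor}[Ruijsenaars]\label{main}
For all $a_+,a_->0$, $b\in(0,2a)$ and $x,y\in\R$ we have
\begin{align}
\cR(b;x,y)&=G(2ib-ia)\,W(b;0)\,H(b;x,y,0)\label{Ri}\\
&=G(2ib-ia)\,W(b;0)W(b;x)\,H(2a-b;x,0,y)\label{Rii}\\
&=G(2ib-ia)\,W(b;x)\,H(b;y,0,x)\label{Riii}\\
&=G(2ib-ia)\,W(b;0)W(b;y)\,H(2a-b;y,0,x)\label{Riv}\\
&=G(2ib-ia)\,W(b;y)\,H(b;x,0,y).\label{Rv}
\end{align}
\end{theor}

Here \eqref{Ri} is \eqref{key}, and the order is that of Section~3 in \cite{con}.

The proof in \cite{con} has two parts. In the shorter one, the five right-hand sides are related to each other by an explicit Fourier transform and the Plancherel relation. The longer one identifies them with $\cR$. A kernel identity and a meromorphic continuation show that they solve four analytic difference equations. By the theory of the $R$-function \cite{I,quad}, so does $\cR$. For irrational $a_+/a_-$ and $b\in\mathbb Za_++\mathbb Za_-$, the elementary solutions of \cite{GLF} and a uniqueness theorem imply proportionality. A special value fixes the constant, and the remaining parameters are reached by density.

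We show that the tools of the first part suffice for the second. The observation behind this is that, after use of the duplication formula, the integrand defining $\cR$ contains the factor
\begin{gather}\label{obs}
G(z\pm x+ib-ia)/G(2z+2ib-ia).
\end{gather}
As a function of $x$, this is exactly the Fourier transform of $t\mapsto G(\pm t-z-ib)$, normalization included. When we insert this and integrate over $z$ first, we meet an integral of Saalsch\"utz type. Its value is, up to a $t$-independent factor, the kernel $K(b;y,0;t)$ in \eqref{Riii}. Thus nothing about $\cR$ is needed beyond its definition, and all $a_+$, $a_-$, $b$ are treated together.

In Section~\ref{s2} we recall the definition of $\cR$ and exhibit the factor \eqref{obs}. Section~\ref{s3} contains the proof of Theorem~\ref{main}. It starts from a cyclic rule for $H$, which both evaluates the Saalsch\"utz integral and links the five representations. Appendix~\ref{sA} lists the standard properties of $G$; apart from textbook analysis, these are the only results we use without proof. The Fourier transform formula is proved in Appendix~\ref{sB}.

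Our auxiliary identities are known, and we prove them so that the whole argument is on view. The Fourier transform formula goes back to Faddeev, Kashaev and Volkov \cite{FKV}, Kashaev \cite{kash}, and Ponsot and Teschner \cite{PT}; it is Proposition~C.1 in \cite{con}. Our proof follows \cite{con} and Volkov \cite{volk} in comparing difference equations, and \cite{volk} in finding the constant from a pole, but a growth bound lets us work with one difference equation instead of two. The cyclic rule is a form of the hyperbolic Heine transformation, special cases of which make up the Plancherel step in \cite{con}. The passage from Heine's to Euler's transformation, and from there by Fourier transformation to the Saalsch\"utz formula, is taken from the quantum dilogarithm literature, cf.~\cite{kash} and the appendix of \cite{AK}. Our contribution is the use of \eqref{obs} to reduce Theorem~\ref{main} to these identities. We are not aware of an earlier proof along these lines.

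The four-gamma integrals and their symmetries have since been studied in their own right, see e.g.~\cite{BDKK,BSS}. They also occur as the modular kernel of Virasoro conformal blocks, whose fusion kernel is essentially $R$ \cite{rous}. In that setting, Hadasz, Jask\'olski and Suchanek \cite{HJS} related the two kernels by means of identities for conformal blocks, and Eberhardt \cite{eber} derived one from the other via the Moore--Seiberg relations. No such input is required here.

\section{The $\cR$-function as a Barnes type integral}\label{s2}

For the couplings in \eqref{spec}, the definition of $R$ (cf.~Subsection~2.1 of \cite{con}) becomes
\begin{gather}\label{def}
\cR(b;x,y)=\int_\cC d\mu(z)\,
\frac{G(z\pm x+ib-ia)}{G(\pm x+ib-ia)}\,
\frac{G(z\pm y/2+ib/2-ia)}{G(\pm y/2+ib/2-ia)}\,
\frac{1}{G(z+ia)}\prod_{j=1}^3\frac{G(is_j)}{G(z+is_j)},
\end{gather}
where $s_1=b-a_-/2$, $s_2=b-a_+/2$, $s_3=b$. The contour $\cC$ runs from left to right with horizontal tails. It passes above the downward pole sequences, which come from the numerator, and below the upward ones, which come from the denominator.

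From now on $b\in(0,2a)$ and $x,y\in\R$. By \eqref{Gpz}, the downward sequences lie in $\im z\le -b/2$ and the upward ones in $\im z\ge\min(0,a-b)$. By \eqref{Gas}, the integrand is $O(\exp(-2\alpha a|\re z|))$ as $|\re z|\to\infty$ in any horizontal strip. We may therefore take
\begin{gather}\label{eps}
\cC=\R-ib/2+i\epsilon,\qquad 0<\epsilon<\min(b/2,\,a-b/2).
\end{gather}
Moreover, the duplication formula \eqref{dupl} at the point $z+ib-ia/2$ gives
\begin{gather}\label{prod}
\prod_{j=1}^3G(z+is_j)=\frac{G(2z+2ib-ia)}{G(z+ib-ia)}.
\end{gather}

Our calculations involve the even functions
\begin{gather}\label{D}
D_\kappa(z)\equiv G(\pm z-\kappa)=\frac{G(z-\kappa)}{G(z+\kappa)},\qquad 0<\im\kappa<a.
\end{gather}
We also write $\hat\kappa\equiv ia-\kappa$, and we abbreviate
\begin{gather}
\sigma\equiv ib/2,\qquad \hat\sigma=ia-ib/2.
\end{gather}
In \eqref{def} we use \eqref{prod}, both for general $z$ and for $z=0$, and then replace $z$ by $z-\sigma$. With the reflection equation \eqref{refl}, this yields
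\begin{gather}\label{RJ}
\cR(b;x,y)=\frac{G(2ib-ia)\,W(b;x)}{G(ib-ia)\,D_{\hat\sigma}(y/2)}\,J(x,y),
\end{gather}
where
\begin{gather}\label{J}
J(x,y)\equiv\int_{\R+i\epsilon}d\mu(z)\,D_{\hat\sigma}(z)\,G(z\pm y/2-ia)\,
\frac{G(z+\sigma\pm x-ia)}{G(2z+2\sigma-ia)}.
\end{gather}
The last quotient is the factor \eqref{obs} in the new variable.

\section{From the Barnes integral to the five representations}\label{s3}

We work with the unitary Fourier transformation
\begin{gather}
(\cF f)(p)\equiv\int_\R d\mu(t)\,e^{i\alpha pt}f(t),
\end{gather}
which interchanges products and convolutions with respect to $d\mu$. Proposition~\ref{pF} states that
\begin{gather}\label{FT}
(\cF D_\kappa)(p)=G(ia-2\kappa)D_{\hat\kappa}(p)=\frac{G(\kappa\pm p-ia)}{G(2\kappa-ia)},
\qquad 0<\im\kappa<a,\qquad p\in\R.
\end{gather}

The kernel \eqref{K} is symmetric in $x_1$ and $x_2$, and it factorizes as
\begin{gather}\label{KDD}
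K(b;x_1,x_2;z)=D_{(ib+x_2)/2}(z+x_1/2)\,D_{(ib-x_2)/2}(z-x_1/2).
\end{gather}
For real $x_1,x_2$ it is therefore holomorphic in the strip $|\im z|<a-b/2$, with exponential decay on closed substrips, cf.~\eqref{Db}. In particular, \eqref{H} converges absolutely for real $x_3$. Note also that $W(b;x)$ is finite and nonzero for real $x$, and that \eqref{refl} gives
\begin{gather}\label{Winv}
W(2a-b;x)=1/W(b;x).
\end{gather}

\begin{prop}\label{pC}
For $b\in(0,2a)$ and $x_1,x_2,x_3\in\R$ we have the cyclic rule
\begin{gather}\label{cyc}
H(b;x_1,x_2,x_3)=W(b;x_2)\,H(2a-b;x_2,x_3,x_1).
\end{gather}
\end{prop}

\begin{proof}
Denote the two factors in \eqref{KDD} by $f(z)$ and $g(z)$, and put $b'\equiv 2a-b$. By \eqref{FT},
\begin{gather*}
(\cF f)(p)=G(ia-ib-x_2)\,e^{-i\alpha px_1/2}\,D_{(ib'-x_2)/2}(p),\\
(\cF g)(p)=G(ia-ib+x_2)\,e^{i\alpha px_1/2}\,D_{(ib'+x_2)/2}(p).
\end{gather*}
The left-hand side of \eqref{cyc} is $\cF(fg)(x_3)$, so it equals
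\begin{gather*}
\int_\R d\mu(q)\,(\cF f)(x_3/2-q)\,(\cF g)(x_3/2+q)\\
\qquad=W(b;x_2)\int_\R d\mu(q)\,D_{(ib'+x_2)/2}(q+x_3/2)\,D_{(ib'-x_2)/2}(q-x_3/2)\,e^{i\alpha qx_1}.
\end{gather*}
By \eqref{KDD}, the product of the two $D$'s is $K(b';x_3,x_2;q)=K(b';x_2,x_3;q)$.
\end{proof}

Three applications of \eqref{cyc} restore the order of the variables. In view of \eqref{Winv}, the outcome is the Euler type transformation
\begin{gather}\label{euler}
W(b;x_3)\,H(b;x_1,x_2,x_3)=W(b;x_1)W(b;x_2)\,H(2a-b;x_1,x_2,x_3).
\end{gather}
Undoing the Fourier transformation in $x_3$, we obtain the Saalsch\"utz integral we need.

\begin{prop}\label{pS}
For $b\in(0,2a)$, $t,y\in\R$ and $\epsilon$ as in \eqref{eps} we have
\begin{gather}\label{saal}
\int_{\R+i\epsilon}d\mu(z)\,D_{\hat\sigma}(z)\,G(z\pm y/2-ia)\,D_{z+\sigma}(t)
=G(ib-ia)\,D_{\hat\sigma}(y/2)\,K(b;y,0;t).
\end{gather}
\end{prop}

\begin{proof}
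Put $x_1=t+y/2$, $x_2=t-y/2$, and
\begin{gather*}
K_+(z)\equiv K(a+b/2;x_1,x_2;z),\qquad K_-(z)\equiv K(a-b/2;x_1,x_2;z).
\end{gather*}
We have $W(a+b/2;\cdot)=D_\sigma$, and $D_\sigma(x_1)D_\sigma(x_2)=K(b;y,0;t)$ by \eqref{KDD}. Hence \eqref{euler}, with $b$ replaced by $a+b/2$, says
\begin{gather*}
D_\sigma\cdot\cF K_+=K(b;y,0;t)\,\cF K_-.
\end{gather*}
Now $G(ib-ia)D_\sigma=\cF D_{\hat\sigma}$ by \eqref{FT}. Since $\cF$ is injective and $D_{\hat\sigma}$ is even, we deduce
\begin{gather}\label{conv}
\int_\R d\mu(z)\,D_{\hat\sigma}(z)K_+(z+w)=G(ib-ia)\,K(b;y,0;t)\,K_-(w),\qquad w\in\R.
\end{gather}

We continue this identity to $w=-i\eta$, where $\eta\equiv a/2-b/4>0$. The functions $D_{\hat\sigma}$, $K_+$ and $K_-$ are holomorphic in the strips around $\R$ of half-width $b/2$, $\eta$ and $\eta+b/2$, respectively, and they decay exponentially on closed substrips. For $|c|<b/2$, the integral in \eqref{conv} taken over $\R+ic$ is thus holomorphic in the strip $|\im w+c|<\eta$. By Cauchy's theorem these functions of $w$ agree on overlaps, so together they continue \eqref{conv} to $|\im w|<\eta+b/2$. As $0<\epsilon<\min(b/2,2\eta)$, we may take $c=\epsilon$ and $w=-i\eta$. From \eqref{K} and \eqref{refl} we read off
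\begin{gather*}
K_+(z-i\eta)=\frac{G(z\pm y/2-ia)}{G(z\pm t+\sigma)}=G(z\pm y/2-ia)\,D_{z+\sigma}(t),\\
K_-(-i\eta)=\frac{G(\pm y/2-\hat\sigma)}{G(\pm t)}=D_{\hat\sigma}(y/2),
\end{gather*}
and \eqref{saal} results.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On the contour in \eqref{J} we have $0<\im(z+\sigma)<a$, so \eqref{FT} applies with $\kappa=z+\sigma$:
\begin{gather}\label{insert}
\frac{G(z+\sigma\pm x-ia)}{G(2z+2\sigma-ia)}=\int_\R d\mu(t)\,e^{i\alpha tx}D_{z+\sigma}(t).
\end{gather}
We substitute this in \eqref{J}. The resulting double integral converges absolutely. Indeed, by \eqref{Gb} the factor $D_{\hat\sigma}(z)G(z\pm y/2-ia)$ is integrable over $\R+i\epsilon$, and on this line
\begin{gather*}
|D_{z+\sigma}(t)|\le C\exp\big({-}\alpha b\,(|t-\re z|+|t+\re z|)/4\big)\le C\exp(-\alpha b|t|/2),
\end{gather*}
with $C$ independent of $z$ and $t$. We may therefore integrate over $z$ first, and Proposition~\ref{pS} gives
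\begin{gather*}
J(x,y)=G(ib-ia)\,D_{\hat\sigma}(y/2)\,H(b;y,0,x).
\end{gather*}
Together with \eqref{RJ}, this is \eqref{Riii}.

Next, we apply the cyclic rule four times in succession, using \eqref{Winv}:
\begin{align*}
W(b;x)\,H(b;y,0,x)&=W(b;0)W(b;x)\,H(2a-b;0,x,y)\\
&=W(b;0)\,H(b;x,y,0)\\
&=W(b;0)W(b;y)\,H(2a-b;y,0,x)\\
&=W(b;y)\,H(b;0,x,y).
\end{align*}
Since $H$ is symmetric in $x_1$ and $x_2$, these lines yield \eqref{Rii}, \eqref{Ri}, \eqref{Riv} and \eqref{Rv}, respectively.
\end{proof}

We note that the self-duality $\cR(b;x,y)=\cR(b;y,x)$ was not used. In Section~2 of \cite{con} it is obtained from a quadratic transformation of the $R$-function \cite{quad}; here it is a corollary of \eqref{Ri}.

\appendix

\section{Properties of the hyperbolic gamma function}\label{sA}

The facts \eqref{refl}--\eqref{Gas} below come from Subsection~III\,A of \cite{fo}. For $|\im z|<a$ one defines
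\begin{gather}
G(z)\equiv\exp\left(i\int_0^\infty\frac{du}{u}\left(\frac{\sin 2uz}{2\sinh(a_+u)\sinh(a_-u)}-\frac{z}{a_+a_-u}\right)\right).
\end{gather}
This function extends meromorphically to $\C$, and it satisfies
\begin{gather}
G(z)G(-z)=1,\label{refl}\\
G(z+ia_-/2)=2\cosh(\pi z/a_+)\,G(z-ia_-/2),\label{ade}\\
G(2z)=\prod_{\delta,\delta'=+,-}G(z+i\delta a_+/4+i\delta'a_-/4).\label{dupl}
\end{gather}
Its zeros and poles are the points
\begin{gather}\label{Gpz}
i(a+ka_++la_-)\quad\text{(zeros)},\qquad -i(a+ka_++la_-)\quad\text{(poles)},\qquad k,l=0,1,2,\ldots,
\end{gather}
and at the first pole we have
\begin{gather}\label{res}
\lim_{s\to0}s\,G(is-ia)=\sqrt{a_+a_-}/2\pi.
\end{gather}
Finally, with $\chi\equiv\pi(a_+/a_-+a_-/a_+)/24$ and $\delta=+,-$,
\begin{gather}\label{Gas}
G(z)\exp\big(i\delta(\chi+\alpha z^2/4)\big)\to1,\qquad \delta\re z\to\infty,
\end{gather}
uniformly for $\im z$ in bounded sets.

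It follows from \eqref{Gpz} and \eqref{Gas} that
\begin{gather}\label{Gb}
|G(z)|\le C\exp\big(\alpha\,(\im z)\,|\re z|/2\big)
\end{gather}
when $\im z$ is confined to a compact subset of $(-a,a)$. Also, the function $D_\kappa$ in \eqref{D} has neither zeros nor poles in the strip $|\im z|<a-\im\kappa$. By \eqref{Gb} and \eqref{refl} it obeys
\begin{gather}\label{Db}
|D_\kappa(z)|\le Ce^{-\alpha(\im\kappa)|\re z|},\qquad
|1/D_\kappa(z)|\le Ce^{\alpha(\im\kappa)|\re z|}
\end{gather}
on closed substrips, locally uniformly in $\kappa$.

\section{Proof of the Fourier transform formula}\label{sB}

Here we write $e_+(z)$, $c_+(z)$ and $s_+(z)$ for $\exp$, $\cosh$ and $\sinh$ of $\pi z/a_+$.

\begin{prop}\label{pF}
For $0<\im\kappa<a$ and $p\in\R$ we have $(\cF D_\kappa)(p)=G(ia-2\kappa)D_{\hat\kappa}(p)$.
\end{prop}

\begin{proof}
Both sides are holomorphic in $\kappa$, so we may assume $a_-/2<\im\kappa<a$. Set
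\begin{gather*}
h\equiv ia_-/2,\qquad \nu\equiv\kappa-h,\qquad F\equiv\cF D_\kappa,
\end{gather*}
so that $0<\im\nu<a_+/2$ and $\hat\kappa=ia_+/2-\nu$. By \eqref{Db}, $F$ is holomorphic in the strip $|\im p|<\im\kappa$ and bounded for $|\im p|\le a_-/2$. The quotient $Q\equiv F/D_{\hat\kappa}$ is holomorphic for $|\im p|<\im\kappa$ as well. We first show that it is constant.

From \eqref{ade} we have
\begin{gather*}
D_\nu(t-h)=2c_+(t+\nu)D_\kappa(t)=\big(e_+(\nu)e^{-i\alpha ht}+e_+(-\nu)e^{i\alpha ht}\big)D_\kappa(t).
\end{gather*}
We apply $\cF$. On the left the contour can be shifted by $h$, since $a-\im\nu>a_-/2$. For real $p$ this gives
\begin{gather*}
(\cF D_\nu)(p)=e_+(p+\nu)F(p-h)+e_+(p-\nu)F(p+h).
\end{gather*}
Both $\cF D_\nu$ and $F$ are even. Subtracting the same equation at $-p$, we therefore obtain
\begin{gather*}
s_+(p+\nu)F(p-h)+s_+(p-\nu)F(p+h)=0.
\end{gather*}
The function $D_{\hat\kappa}$ satisfies this equation too, because \eqref{ade} implies
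\begin{gather*}
\frac{D_{\hat\kappa}(p+h)}{D_{\hat\kappa}(p-h)}=\frac{c_+(p-\hat\kappa)}{c_+(p+\hat\kappa)}=-\frac{s_+(p+\nu)}{s_+(p-\nu)}.
\end{gather*}
Hence $Q(p+h)=Q(p-h)$, so $Q$ is a holomorphic function of $\zeta=\exp(2\pi p/a_-)\in\C\setminus\{0\}$. Since $\alpha\im\hat\kappa<\pi/a_-$, it follows from \eqref{Db} that $|Q|\le C(|\zeta|^{1/2}+|\zeta|^{-1/2})$. By Cauchy's estimates, the Laurent series of $Q$ in $\zeta$ reduces to its constant term.

To find the constant, take $p=is-\kappa$ and let $s\downarrow0$. By \eqref{Gas}, the function $e^{-i\alpha\kappa t}D_\kappa(t)$ tends to $1$ for $t\to\infty$ and decays exponentially for $t\to-\infty$. Therefore
\begin{gather*}
sF(is-\kappa)=s\int_\R d\mu(t)\,e^{-\alpha st}e^{-i\alpha\kappa t}D_\kappa(t)\to\frac{1}{\alpha\sqrt{a_+a_-}}=\frac{\sqrt{a_+a_-}}{2\pi}.
\end{gather*}
On the other hand, \eqref{res} yields
\begin{gather*}
sD_{\hat\kappa}(is-\kappa)=\frac{s\,G(is-ia)}{G(is+ia-2\kappa)}\to\frac{\sqrt{a_+a_-}}{2\pi\,G(ia-2\kappa)}.
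\end{gather*}
Thus $Q=G(ia-2\kappa)$.
\end{proof}

\end{document}
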